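\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\stw}{\textup{\textsc{Subset Treewidth}}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A Simpler Parameterized Algorithm for Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Korhonen and Lokshtanov [STOC 2023] that a tree decomposition of width at most $k$ of an $n$-vertex graph, when there is one, can be found in time $2^{\OO(k^2)} n^4$ and polynomial space.
Like theirs, our proof goes through the \stw{} problem.
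We reduce treewidth to this problem by one bottom-up pass over an approximate decomposition, and we solve it by a search that guesses only $\OO(k)$ important separators on each branch.
The only outside results used are Menger's theorem, the $4^k$ bound on important separators, and the $4$-approximation algorithm of Robertson and Seymour.
\end{abstract}

\section{Introduction}
A \emph{tree decomposition} of a graph $G$ consists of a tree $T$ and a set $\bag(t) \subseteq V(G)$ for each node $t$, such that the two ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
Its \emph{width} is $\max_t |\bag(t)|-1$, and the least possible width is the \emph{treewidth} of $G$.
A large class of hard problems can be solved in linear time once a decomposition of bounded width is at hand~\cite{Cou90}, which makes finding such a decomposition a basic task.

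Arnborg, Corneil, and Proskurowski~\cite{ACP87} showed that deciding whether the treewidth is at most $k$ is NP-complete, and that it can be done in time $\OO(n^{k+2})$.
Robertson and Seymour~\cite{RS95} proved, non-constructively, that the problem is fixed-parameter tractable, and gave a $2^{\OO(k)} n^2$ time $4$-approximation on the way.
Explicit algorithms with running time $2^{\OO(k^3)} n^{\OO(1)}$ were found by Bodlaender and Kloks~\cite{BK96} and by Lagergren and Arnborg~\cite{LA91}, and Bodlaender~\cite{Bod96} made the dependence on $n$ linear.
These algorithms rest on dynamic programming; see Althaus and Ziegler~\cite{AZ19} for a simplified account.
The exponent $k^3$ stood for three decades, until the following result.

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL23}]
\label{the:main}
Given an $n$-vertex graph $G$ and an integer $k$, one can find a tree decomposition of $G$ of width at most $k$, or decide that there is none, in time $2^{\OO(k^2)} n^4$ and space polynomial in $n$.
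\end{theorem}

The proof in~\cite{KL23} is long, and we know of no essentially different one.
Korhonen and Oum~\cite{KO26} recently obtained the same dependence on $k$ for branch-width by a short argument, but their result does not cover treewidth.
In this paper we give a short proof of Theorem~\ref{the:main}, including the factor $n^4$ and the space bound.
We do not treat the approximation scheme that is the second result of~\cite{KL23}.

\paragraph{Methods.}
We take the following ideas from~\cite{KL23}: the \stw{} problem, the pulling lemma, splitting along safe separations and the way the resulting calls are counted, pushing leaves to important separators, removing degenerate separations by pre-branching, and tracking the least order of a separation that occurs in a solution.
The pulling lemma and safe separations have earlier forms in the work of Bellenbaum and Diestel~\cite{BD02} and of Bodlaender and Koster~\cite{BK06}.
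Everything we need about these ideas is proved below.
There are two main differences from~\cite{KL23}.

First, the reduction to \stw{} in~\cite{KL23} repeatedly improves a decomposition that is too wide, extending the method of Korhonen~\cite{Kor21}.
It needs a weighted form of linkedness and a careful comparison of old and new bags.
We never modify the wide decomposition.
We only use it as a schedule for combining solutions of \stw{}, and we combine two solutions by the exchange step from Mazoit's proof of the treewidth duality theorem~\cite[Lemma~1]{Maz13}.

Second, we show that after pre-branching, $\OO(k)$ leaf pushes on each branch are enough.
The proof uses a new measure, which is at most $8k+8$ and drops with every push.
Each push may then simply try all important separators.
This removes the need for merging terminal cliques, for branching on their bipartitions, for a refined count of important separators, and for the three-case measure of~\cite{KL23}.
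Moreover, a subproblem becomes a single vertex set of the input graph, so no cliques, weights, or maps have to be maintained.

\paragraph{Organization.}
Section~\ref{sec:overview} splits Theorem~\ref{the:main} into two statements and outlines their proofs.
Sections~\ref{sec:preli} and~\ref{sec:toolbox} contain notation and tools.
The two statements are proved in Sections~\ref{sec:redu} and~\ref{sec:algo}, and Section~\ref{sec:conclusion} has closing remarks.

\section{Overview}
\label{sec:overview}
From now on we fix $G$ and $k$ and write $V = V(G)$.
We assume that $1 \le k < n$ and that $G$ has at most $kn$ edges.
Other values of $k$ are trivial, and a graph with more edges has treewidth larger than $k$.

\subsection{Reduction to Subset Treewidth}
For $X \subseteq V$, let $\torso(X)$ be the graph on $X$ in which two vertices are adjacent when $G$ has a path between them with no internal vertex in $X$.
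We call $X$ \emph{narrow} if $\torso(X)$ has a tree decomposition of width at most $k$.
A narrow set always comes with such a decomposition, in particular when it is the input or output of an algorithm.
Our goal is thus to decide whether $V$ is narrow.
We use the following variant of a problem from~\cite{KL23}.

\begin{quote}
\stw\\
\textbf{Input:} $G$, $k$, and a set $W \subseteq V$ with $|W| \le 4k+4$.\\
\textbf{Task:} Find a narrow superset of $W$, or decide that there is none.
\end{quote}

\begin{theorem}
\label{the:redu}
A tree decomposition of $G$ of width at most $k$ can be found, or shown not to exist, with at most $n$ calls to \stw{}, $2^{\OO(k)} n^2 + k^{\OO(1)} n^4$ additional time, and polynomial additional space.
\end{theorem}

The calls are made on the bags of an approximate tree decomposition.
Going up the tree, we enlarge the narrow set found for a bag until it contains all bags below.

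\subsection{Solving Subset Treewidth}
\begin{theorem}
\label{the:stw}
\stw{} can be solved in time $2^{\OO(k^2)} n^2$ and polynomial space.
\end{theorem}

Theorem~\ref{the:main} is immediate from Theorems~\ref{the:redu} and~\ref{the:stw}.

The algorithm behind Theorem~\ref{the:stw} shrinks a set $U$ in which it looks for a solution.
The components of $G \setminus U$ that meet $W$ are called clusters.
They have already been dealt with, except that their neighborhoods must still be covered.
If a minimum separator between two clusters cuts $U$ properly, we split the problem there without guessing.
Otherwise we guess one important separator and cut a piece off $U$, which creates or enlarges a cluster.

Informally, few guesses are needed for the following reason.
We always work next to a smallest separator that occurs in a solution, and the size $q$ of such a separator never decreases.
A cluster that we create has between $q$ and $k$ neighbors, and it is the cause of another guess only after $q$ has overtaken this number.
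So a cluster $C$ causes at most about $k-|N(C)|$ further guesses.
Pre-branching ensures that $C$ contains more than this many vertices of $W$, and these vertices pay for the guesses.

\section{Preliminaries}
\label{sec:preli}

\subsection{Graphs}
We write $N(D)$ and $N[D]$ for the open and closed neighborhoods in $G$ of a set $D$, and $G \setminus S$ for the graph obtained by deleting $S$.
A set is \emph{connected} if it is non-empty and induces a connected subgraph, and components are regarded as vertex sets.
We often use that a connected set $D$ contains every connected set that meets $N[D]$ and avoids $N(D)$.

A \emph{separation} is a partition $(A,S,B)$ of the vertices, with empty parts allowed, such that no edge joins $A$ to $B$.
A \emph{$(P,Q)$-separator} is a set that meets every path from $P$ to $Q$; it may intersect $P$ and $Q$.
A set $S$ is \emph{linked into} $K$ if there are $|S|$ vertex-disjoint paths from $S$ to $K$, with one-vertex paths allowed.
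By Menger's theorem, a minimum $(P,Q)$-separator is linked into both $P$ and $Q$.
Minimum separators of size at most $k+1$ in $G$, and the corresponding paths, are found in time $k^{\OO(1)} n$ by augmenting paths, also when some vertices are barred from the separator.

\subsection{Tree decompositions}
We say that a set is \emph{in a bag} if it is a subset of some bag.
It is standard that every clique is in a bag, and that the nodes whose bags meet a given connected set form a subtree.
We keep all decompositions at no more than $n$ nodes by contracting tree edges $st$ with $\bag(s) \subseteq \bag(t)$, which takes $k^{\OO(1)}$ time per node.

\begin{lemma}[\cite{RS95}]
\label{lem:rs}
In time $2^{\OO(k)} n^2$ and polynomial space, one can find a tree decomposition of $G$ of width at most $4k+3$ or conclude that the treewidth of $G$ exceeds $k$.
\end{lemma}

\subsection{Torsos}
Omitting the vertices outside $U$ turns a path of $G$ into a path of $\torso(U)$.
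Conversely, an edge of $\torso(U)$ expands to a path of $G$ with no further vertices of $U$.
This gives the following facts.
\begin{itemize}
\item[(T1)] If $C$ is connected in $G$, then $C \cap X$ is empty or connected in $\torso(X)$.
\item[(T2)] If $S \subseteq U$, then two vertices of $U \setminus S$ are connected in $G \setminus S$ exactly when they are connected in $\torso(U) \setminus S$.
\item[(T3)] If $X \subseteq U$, then $X$ has the same torso in $\torso(U)$ as in $G$.
\item[(T4)] If $C$ is a component of $G \setminus X$, then $N(C)$ is a clique of $\torso(X)$. So if $X$ is narrow, then $N(C)$ is in a bag of $X$.
\end{itemize}

\begin{lemma}[Gluing]
\label{lem:glue}
Let $(A,S,B)$ be a separation of $G$, and let $X_1 \subseteq A \cup S$ and $X_2 \subseteq B \cup S$ be narrow sets that both have $S$ in a bag.
Then $X_1 \cup X_2$ is narrow, with the decomposition obtained by joining these two bags by a tree edge.
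\end{lemma}
\begin{proof}
As $X_1 \cap X_2 = S$, each vertex occurs in a subtree.
An edge of $\torso(X_1 \cup X_2)$ comes from a path with no internal vertex in $S$.
This path lies in $A \cup S$ or in $B \cup S$, so the edge belongs to $\torso(X_1)$ or to $\torso(X_2)$.
\end{proof}

\section{Toolbox}
\label{sec:toolbox}

\subsection{Important separators}
In a graph $H$, let $R(P,S)$ be the set of vertices reachable from $P \setminus S$ in $H \setminus S$.
Following Marx~\cite{Mar06}, we call an inclusion-minimal $(P,Q)$-separator $S$ \emph{important} if no $(P,Q)$-separator $S'$ satisfies $|S'| \le |S|$ and $R(P,S') \supsetneq R(P,S)$.

\begin{lemma}[{\cite{CLL09,MR14}, see also~\cite[Chapter~8]{CFK15}}]
\label{lem:impsep}
There are at most $4^k$ important $(P,Q)$-separators of size at most $k$ in $H$.
They can be listed in time $4^k k^{\OO(1)} (|V(H)|+|E(H)|)$ and polynomial space.
\end{lemma}

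\subsection{Pulling lemma}
The next lemma is the pulling lemma of~\cite{KL23}, with the paths allowed to run in a torso.
We include its proof for completeness.

\begin{lemma}[Pulling]
\label{lem:pull}
Let $X$ be narrow, $(A,S,B)$ a separation of $G$, and $K \subseteq S \cup B$ a set in a bag of $X$.
Suppose that $S$ is linked into $K$ in $\torso(U)$ for some $U \supseteq X \cup S$.
Then $X' = (X \cap A) \cup S$ is narrow, with $S$ in a bag.
If $U = V$, its decomposition can be computed in time $k^{\OO(1)} n$.
\end{lemma}
\begin{proof}
By (T2) and (T3) we may replace $G$ by $\torso(U)$, and so assume that $U = V$.
Let $P_s$, for $s \in S$, be disjoint paths from $s$ to $K$.
Each of them meets $S$ only in its first vertex and ends outside $A$, so it avoids $A$.
On the tree of the decomposition of $X$, set
\[\bag'(t) = (\bag(t) \cap A) \cup \{s \in S \mid P_s \text{ meets } \bag(t)\}.\]
No bag grows, and the bag that contained $K$ now contains $S$.
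By (T1), each $s \in S$ occurs in a subtree.

It remains to cover the edges $uv$ of $\torso(X')$ with $u \in A$.
Such an edge comes from a path whose internal vertices lie in $A \setminus X$.
If $v \in A$, then $uv$ is an edge of $\torso(X)$, and it is still covered.
If $v \in S$, continue the path along $P_v$ to the first vertex $x$ of $P_v$ in $X$, possibly $x = v$.
Then $ux$ is an edge of $\torso(X)$, and a bag that contained $u$ and $x$ now contains $u$ and $v$.
\end{proof}

\section{Computing treewidth by Subset Treewidth}
\label{sec:redu}
We first show how a narrow set can absorb a component of its complement.
Each round of the proof is an instance of Mazoit's exchange step~\cite{Maz13}.

\begin{lemma}
\label{lem:absorb}
Given narrow sets $X$ and $Y$, and a component $C$ of $G \setminus Y$ with $N[C] \subseteq X$, we can find a narrow superset of $Y \cup C$ in time $k^{\OO(1)} n^2$.
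\end{lemma}
\begin{proof}
If $Y \subseteq X$, return $X$.
Otherwise take $y \in Y \setminus X$, and let $D$ be the component of $G \setminus X$ containing $y$.
As $N[C] \subseteq X$, the sets $C$ and $D$ are disjoint and non-adjacent.
Let $S$ be a minimum $(N(C),N(D))$-separator in $G \setminus (C \cup D)$.
It is linked into both $N(C)$ and $N(D)$, and $G$ has a separation $(A,S,B)$ with $C \subseteq A$ and $D \subseteq B$.

By (T4), $N(D) \subseteq S \cup B$ is in a bag of $X$, and $N(C) \subseteq S \cup A$ is in a bag of $Y$.
In particular $|S| \le k+1$.
Applying Lemma~\ref{lem:pull} to $X$ and to $Y$ and gluing the results, we get in time $k^{\OO(1)} n$ the narrow set
\[X' = (X \cap A) \cup S \cup (Y \cap B).\]
It contains $N[C]$, all of $X \cap Y$, and $y$.
Replace $X$ by $X'$ and repeat.
As $X \cap Y$ grows in each round, there are at most $n$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:redu}]
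Apply Lemma~\ref{lem:rs} and root the resulting decomposition.
Let $V_t$ be the union of the bags in the subtree rooted at $t$.
Working from the leaves up, we compute a narrow set $X_t \supseteq V_t$ for every node $t$.
At the root this is $V$, with a tree decomposition of $G$ of width at most $k$.

At node $t$, call \stw{} to get a narrow set $Y \supseteq \bag(t)$.
If there is none, then $V$ is not narrow and we stop.
As long as $V_t \not\subseteq Y$, take a component $C$ of $G \setminus Y$ that meets $V_t$.
The nodes whose bags meet $C$ form a subtree that avoids $t$ and contains a descendant of $t$.
So they all lie in the subtree rooted at one child $s$ of $t$, and hence $N[C] \subseteq V_s \subseteq X_s$.
Use Lemma~\ref{lem:absorb} to replace $Y$ by a narrow superset of $Y \cup C$.
After at most $n$ replacements we can set $X_t = Y$.
In total, Lemma~\ref{lem:absorb} is applied at most $n^2$ times.
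\end{proof}

\section{Algorithm for Subset Treewidth}
\label{sec:algo}
We now prove Theorem~\ref{the:stw}.
The graph $G$ and the set $W$ stay fixed throughout.

\subsection{Regions}
A set $U \subseteq V$ is a \emph{region} if every component of $G \setminus U$ has at most $k$ neighbors.
The components of $G \setminus U$ that meet $W$ are the \emph{clusters} of $U$.
The \emph{terminals} of $U$ are the vertices of
\[Z(U) = (W \cap U) \cup \bigcup_{C \text{ a cluster of } U} N(C).\]
Note that $|Z(U)| \le k|W|$.
A \emph{solution} for $U$ is a narrow set $X$ with $Z(U) \subseteq X \subseteq U$, and $U$ is \emph{solvable} if it has one.
Thus \stw{} asks for a solution for the region $V$.
We call $U$ \emph{trivial} if $|Z(U)| \le k+1$.
In that case $Z(U)$, with a single bag, is a solution.

A connected set $D$ with $N(D) \subseteq U$ contains every cluster that it meets or is adjacent to.
We call such a set a \emph{block} of $U$ if it meets both $W$ and $U$, or equivalently, if it contains a terminal.
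Indeed, a path from $W$ to $U$ first enters $U$ at a terminal, and every terminal lies in $W$ or is adjacent to a cluster.
A block contains a cluster exactly when it contains a neighbor of that cluster.
Hence
\begin{equation}
\label{eq:sameW}
\text{two blocks with the same terminals contain the same vertices of } W.
\end{equation}

Both operations of the algorithm shrink a region in the following way.

\begin{lemma}
\label{lem:cut}
Let $U$ be a region and $(A,S,B)$ a separation of $G$ such that $|S| \le k$ and $S = N(D)$ for a block $D \subseteq B$.
\begin{itemize}
\item[(a)] $U \setminus B$ is a region smaller than $U$, its set of terminals is $(Z(U) \cap A) \cup S$, and each of its solutions has $S$ in a bag.
\item[(b)] If $S$ is linked in $\torso(U)$ into a set $K \subseteq S \cup B$ that is in a bag of a solution for $U$, then $U \setminus B$ is solvable. This applies in particular if $S$ itself is in such a bag.
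\end{itemize}
\end{lemma}
\begin{proof}
As $S \subseteq U$, every component of $G \setminus (U \setminus B)$ lies in $A$ or in $B$.
Those in $A$ are exactly the components of $G \setminus U$ that lie in $A$.
Those in $B$ have all their neighbors in $S$.
One of them is $D$, which meets $W$ and $U$ and has neighborhood $S$.
Together with (T4) this proves~(a).
Part~(b) follows from~(a) and Lemma~\ref{lem:pull}.
\end{proof}

\subsection{Safe separations}
\begin{definition}[Safe separation]
Let $C_1$ and $C_2$ be distinct clusters of $U$, let $S$ be smallest among the $(C_1,C_2)$-separators contained in $U$, and let $D_i$ be the component of $G \setminus S$ containing $C_i$.
If both $D_1$ and $D_2$ are blocks, then $(A,S,B) = (D_1, S, V \setminus (D_1 \cup S))$ is a \emph{safe separation} of $U$, and its \emph{halves} are $U \setminus A$ and $U \setminus B$.
\end{definition}

Here $D_i$ is a block if and only if $N(C_i) \not\subseteq S$.
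So we can find a safe separation, if there is one, in time $k^{\OO(1)} n$: for all clusters $C_1,C_2$ and all $a \in N(C_1)$ and $b \in N(C_2)$, we test whether the minimum is attained by a separator inside $U \setminus \{a,b\}$.

\begin{lemma}
\label{lem:safe}
A safe separation $(A,S,B)$ of $U$ has $|S| \le k$, and its halves are regions smaller than $U$.
Any solutions for the two halves glue into a solution for $U$.
If $U$ is solvable, then so are both halves.
\end{lemma}
\begin{proof}
The sets $N(C_1)$, $N(D_1)$, and $N(D_2)$ are $(C_1,C_2)$-separators contained in $U$.
Hence $|S| \le k$ and $N(D_1) = N(D_2) = S$, so Lemma~\ref{lem:cut} applies to both $(A,S,B)$ and $(B,S,A)$.
Its part~(a) and Lemma~\ref{lem:glue} give the first two statements.

By (T2), the $(C_1,C_2)$-separators contained in $U$ are exactly the $(N(C_1),N(C_2))$-separators of $\torso(U)$.
So in $\torso(U)$ the set $S$ is linked into $N(C_1) \subseteq S \cup A$ and into $N(C_2) \subseteq S \cup B$.
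By (T4), each of these two sets is in a bag of any solution for $U$, and Lemma~\ref{lem:cut}(b) gives the last statement.
\end{proof}

\subsection{Branching}
\begin{definition}[Leaf]
A \emph{leaf} of $U$ is a block $L$ with $|L \cap Z(U)| + |N(L)| \le k+1$.
It is \emph{important} if no block $L' \supsetneq L$ with the same terminals has $|N(L')| \le |N(L)|$.
\end{definition}

A leaf $L$ contains a terminal, so $|N(L)| \le k$, and Lemma~\ref{lem:cut} applies with $B = L$ and $S = N(L)$.
Every solution for $U \setminus L$ \emph{extends} to a solution for $U$, by gluing it to the single bag $(L \cap Z(U)) \cup N(L)$.
The next three lemmas show that useful leaves exist, that they can be made important, and that important leaves are few.

\begin{lemma}
\label{lem:leaf}
Let $D$ be a block of $U$ such that $N(D)$ is in a bag of a solution $X$ for $U$.
Then there is a leaf $L \subseteq D$ with exactly one terminal such that $U \setminus L$ is solvable.
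\end{lemma}
\begin{proof}
Root the decomposition of $X$ at a node whose bag contains $N(D)$.
Choose a terminal $z \in D$ for which the topmost node $t$ with $z \in \bag(t)$ is as deep as possible.
Let $S = \bag(t) \setminus \{z\}$, and let $L$ be the component of $G \setminus S$ containing $z$.

By (T1), $L \cap X$ is connected in $\torso(X)$.
Its only vertex in $\bag(t)$ is $z$, and $z$ occurs only in the subtree rooted at $t$.
Following paths from $z$, we see that all other vertices of $L \cap X$ occur only strictly below $t$.
In particular $L$ avoids $N(D)$, so $L \subseteq D$.
By the choice of $z$, there is then no other terminal in $L$.
As $N(L) \subseteq S$, the set $L$ is a leaf, and $U \setminus L$ is solvable by Lemma~\ref{lem:cut}(b).
\end{proof}

\begin{lemma}
\label{lem:push}
Let $L$ be a leaf of $U$ such that $U \setminus L$ is solvable.
Then there is an important leaf $L' \supseteq L$ with the same terminals such that $|N(L')| \le |N(L)|$ and $U \setminus L'$ is solvable.
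\end{lemma}
\begin{proof}
Among the blocks $L' \supseteq L$ with the same terminals as $L$, choose one with $|N(L')|$ minimum, and subject to this inclusion-maximal.
It is an important leaf.
We may assume that $L' \neq L$, and then $L'$ is also a block of $U \setminus L$.

The set $N(L')$ is an $(N(L), Z(U) \setminus L)$-separator in $\torso(U \setminus L)$.
It is a minimum one, because for every such separator $S$, the component of $G \setminus S$ containing $L$ is, by (T2), a candidate for $L'$.
So $N(L')$ is linked into $N(L) \subseteq N[L']$ in $\torso(U \setminus L)$.
Since $N(L)$ is in a bag of a solution for $U \setminus L$, Lemma~\ref{lem:cut}(b), applied to this region with $B = L'$, shows that $U \setminus L'$ is solvable.
\end{proof}

\begin{lemma}
\label{lem:list}
Given a region $U$ and a non-empty set $P \subseteq Z(U)$, we can list in time $2^{\OO(k)} n$ and polynomial space a family $\LL(U,P)$ of at most $4^k$ leaves that includes every important leaf $L$ with $L \cap Z(U) = P$.
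\end{lemma}
\begin{proof}
Let $H = \torso(U)$ and $Q = Z(U) \setminus P$.
As $U$ is a region, $H$ has $\OO(k^2 n)$ edges and can be built in time $k^{\OO(1)} n$.
For each important $(P,Q)$-separator $S$ of size at most $k$ in $H$, we output the component of $G \setminus S$ that contains $P$, provided that it exists and is a leaf.
By Lemma~\ref{lem:impsep}, it suffices to show that $N(L)$ is such a separator for every $L$ as in the statement.

By (T2), $N(L)$ is a $(P,Q)$-separator in $H$ with $R(P,N(L)) = L \cap U$.
Let $S'$ be any $(P,Q)$-separator in $H$ with $|S'| \le |N(L)|$ and $R(P,S') \supseteq L \cap U$.
The component of $G \setminus S'$ containing $L$ is a block with terminals $P$ and at most $|N(L)|$ neighbors, so it equals $L$.
Therefore $S' = N(L)$.
This shows that $N(L)$ is both inclusion-minimal and important.
\end{proof}

\subsection{The algorithm}
The procedure $\Solve(U,d)$ takes a region $U$ and a budget $d \ge 0$.
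It returns a solution for $U$ or fails.

\begin{enumerate}
\item If $U$ is trivial, return $Z(U)$.
\item If $U$ has a safe separation, pick one and call $\Solve(U',d)$ on both of its halves $U'$. If both calls succeed, return the glued solution. Otherwise fail.
\item If $d \ge 1$, call $\Solve(U \setminus L, d-1)$ for all $z \in Z(U)$ and $L \in \LL(U,\{z\})$. If one of the calls succeeds, return the extension of its solution to $U$.
\item Fail.
\end{enumerate}

The main algorithm starts with \emph{pre-branching}.
Beginning with $U = V$, it tries all sequences of at most $|W|$ moves, where a move replaces $U$ by $U \setminus L$ for some $L \in \LL(U,P)$ with $\emptyset \neq P \subseteq W \cap U$.
For every region $U$ reached in this way, it calls $\Solve(U,2|W|)$.
If a call succeeds, it extends the solution back along the sequence to a solution for $V$.
If all calls fail, it reports that there is no solution.

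Every set returned is a solution by construction.
We have to show that if $V$ is solvable, then some call succeeds.

\subsection{Correctness}
Let $U$ be a solvable non-trivial region.
A \emph{successor} of $U$ is a solvable region that is either a half of a safe separation of $U$ or equal to $U \setminus L$ for a leaf $L$.
The following notion is used only in the analysis.

\begin{definition}[Side]
A block $D$ is a \emph{side} of $U$ if $N(D)$ is in a bag of some solution for $U$, and some other component of $G \setminus N(D)$ is also a block.
\end{definition}

\begin{lemma}
\label{lem:inherit}
Let $U'$ be a successor of $U$.
Then every side of $U'$ is a side of $U$, and every cluster of $U'$ is a cluster of $U$ or a side of $U$.
In particular, if $U' = U \setminus L$ for a leaf $L$, then $L$ is a side of $U$.
\end{lemma}
\begin{proof}
Every solution for $U'$ turns into a solution for $U$ when we glue it to a solution for the other half, or to the bag of the leaf.
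So a set in a bag of a solution for $U'$ is also in a bag of a solution for $U$.
As $U' \subseteq U$, every block of $U'$ is a block of $U$.
The first claim follows.

Write $U' = U \setminus B$ as in Lemma~\ref{lem:cut}.
The set $A$ contains a terminal $z$ of $U$.
For a safe separation this is because $A$ contains a block, and for a leaf it is because $|Z(U)| \ge k+2$.
Now let $C$ be a cluster of $U'$.
If $C$ avoids $U$, it is a cluster of $U$.
Otherwise it is a block of $U$ with $C \subseteq B$ and $N(C) \subseteq S$.
Then $N(C)$ is in a bag of a solution by (T4), and the component of $G \setminus N(C)$ containing $z$ is another block.
\end{proof}

\paragraph{Pre-branching.}
Call a side $D$ \emph{degenerate} if $|N(D)| + |D \cap W| \le k+1$.

\begin{lemma}
\label{lem:pre}
If $V$ is solvable, then pre-branching reaches a solvable region that is trivial or has no degenerate side.
\end{lemma}
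\begin{proof}
Start with $U = V$.
As long as $U$ is non-trivial and has a degenerate side, remove an inclusion-maximal degenerate side $L$ from $U$.
We show by induction that each removal is a move of pre-branching and leads to a successor.

Suppose that $L$ has a terminal outside $W$.
This terminal has a neighbor outside $U$, hence in a set $L_0$ removed earlier.
As $L_0$ is connected and avoids $U \supseteq N(L)$, we get $L_0 \subsetneq L$.
But by Lemma~\ref{lem:inherit}, $L$ was already a degenerate side when $L_0$ was chosen, a contradiction.

So all terminals of $L$ lie in $W$.
Hence $L$ is a leaf, and $U \setminus L$ is solvable by Lemma~\ref{lem:cut}(b).
Let $L' \supseteq L$ be the important leaf given by Lemma~\ref{lem:push}.
It is a side by Lemma~\ref{lem:inherit}, and it is degenerate by~\eqref{eq:sameW}.
Thus $L = L'$ by maximality, and $L \in \LL(U, L \cap Z(U))$ as required.
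Each removal decreases $|W \cap U|$, so there are at most $|W|$ of them.
\end{proof}

\paragraph{The measure.}
For an integer $r \ge 0$ and a set $C \subseteq V$, let $w_r(C) = \min(r, |C \cap W|)$.
We call $C$ \emph{$r$-heavy} if
\[|N(C)| + w_r(C) \ge k+2,\]
and \emph{$r$-light} otherwise.
Let $\phi_r(C) = w_r(C)$ if $C$ is $r$-heavy, and $\phi_r(C) = w_r(C)+1$ if it is $r$-light.
The measure of a region $U$ is
\[\Phi_r(U) = 2|W \cap U| + \sum_{C \text{ a cluster of } U} \phi_r(C).\]
Every cluster meets $W$, so $0 \le \Phi_r(U) \le 2|W|$.
When $r \ge 1$ is lowered by one, either $w_r(C)$ drops by one, or neither $w_r(C)$ nor the heaviness of $C$ changes.
Hence
\begin{equation}
\label{eq:mono}
\Phi_{r-1}(U) \le \Phi_r(U).
\end{equation}

\begin{lemma}
\label{lem:measure}
Suppose that all sides of $U$ are $r$-heavy, and let $U'$ be a successor of $U$.
Then all sides of $U'$ are $r$-heavy, and $\Phi_r(U') \le \Phi_r(U)$.
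The inequality is strict if $U' = U \setminus L$ for a leaf $L$ and some vertex of $L \cap W$ lies in no $r$-heavy cluster of $U$.
\end{lemma}
\begin{proof}
The first statement holds by Lemma~\ref{lem:inherit}.
Vertices of $W \cap U'$ and common clusters of $U$ and $U'$ contribute equally to both measures.
Any other cluster $C$ of $U'$ is a side of $U$, so it is $r$-heavy.
Therefore
\[\phi_r(C) = w_r(C) \le |C \cap W \cap U| + \sum_F w_r(F) \le 2|C \cap W \cap U| + \sum_F \phi_r(F),\]
where $F$ ranges over the clusters of $U$ contained in $C$.
Summing over $C$ gives $\Phi_r(U') \le \Phi_r(U)$.
Under the extra assumption, the cluster $C = L$ contains a vertex of $W \cap U$ or an $r$-light cluster $F$, so the last inequality is strict for it.
\end{proof}

We can now prove the main lemma.

\begin{lemma}
\label{lem:main}
If $U$ is solvable, all its sides are $r$-heavy, and $d \ge \Phi_r(U)$, then $\Solve(U,d)$ succeeds.
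\end{lemma}
\begin{proof}
We use induction on $|U|$, and may assume that $U$ is non-trivial.
If step~2 applies, then both halves are successors by Lemma~\ref{lem:safe}, and both calls succeed by Lemma~\ref{lem:measure} and induction.
So assume that $U$ has no safe separation.
By~\eqref{eq:mono} we may also assume that $r \ge 0$ is the least integer for which all sides are $r$-heavy.

The region $U$ has a side.
Indeed, Lemma~\ref{lem:leaf} applies to any component of $G$ that contains a terminal, and the leaf it gives is a side by Lemma~\ref{lem:inherit}.
Sides have at most $k+1$ neighbors, so they are $0$-light, and $r \ge 1$.
By the choice of $r$, some side $D_1$ is $r$-heavy and $(r-1)$-light.
This forces $w_r(D_1) = r$ and, for $S = N(D_1)$,
\[|S| = k+2-r.\]
Let $D_2$ be another component of $G \setminus S$ that is a block.

We claim that $D_1$ or $D_2$ contains no $r$-heavy cluster.
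Suppose that $C_1 \subseteq D_1$ and $C_2 \subseteq D_2$ are $r$-heavy clusters.
Then $|N(C_i)| \ge k+2-r = |S|$ for $i = 1,2$.
If $S$ is smallest among the $(C_1,C_2)$-separators contained in $U$, then it gives a safe separation.
If not, then a smallest one contains neither $N(C_1)$ nor $N(C_2)$, so it gives a safe separation.
Both cases contradict our assumption, which proves the claim.

Let $D \in \{D_1,D_2\}$ contain no $r$-heavy cluster; then it also meets none.
As $N(D) \subseteq S$ is in a bag of a solution, Lemma~\ref{lem:leaf} gives a leaf $L \subseteq D$ with one terminal $z$.
Lemma~\ref{lem:push} enlarges it to a leaf $L' \in \LL(U,\{z\})$ such that $U \setminus L'$ is a successor.
The block $L$ meets $W$, so $L'$ contains a vertex of $W$ that lies in no $r$-heavy cluster.
By Lemma~\ref{lem:measure}, all sides of $U \setminus L'$ are $r$-heavy and $0 \le \Phi_r(U \setminus L') \le d-1$.
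Hence step~3 makes the call $\Solve(U \setminus L',d-1)$, and this call succeeds by induction.
\end{proof}

Suppose that $V$ is solvable, and let $U$ be the region given by Lemma~\ref{lem:pre}.
Either $U$ is trivial, or all its sides are $|W|$-heavy and Lemma~\ref{lem:main} applies with $r = |W|$.
In both cases $\Solve(U,2|W|)$ succeeds, so the algorithm is correct.

\subsection{Running time analysis}
Let $b = k|W|4^k$, which bounds the number of calls made in step~3, and let $\mu(U) = \max(1, |U|-k)$.

\begin{lemma}
\label{lem:time}
The recursion tree of $\Solve(U,d)$ has at most $(2\mu(U)-1)(b+1)^d$ nodes.
\end{lemma}
\begin{proof}
We use induction on $|U|$.
The bound is clear if no recursive call is made.
If the calls are made in step~3, the number of nodes is at most
\[1 + b(2\mu(U)-1)(b+1)^{d-1} \le (2\mu(U)-1)(b+1)^d.\]
Suppose that they are made in step~2, on halves $U_1$ and $U_2$.
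Since $|U| \ge k+2$ and $|U_i| < |U|$, we have $\mu(U_i) \le \mu(U)-1$.
So $\mu(U_1) + \mu(U_2) \le \mu(U)$ if one of the two terms equals $1$.
Otherwise $\mu(U_1) + \mu(U_2) = |U| + |S| - 2k \le \mu(U)$ as well.
The number of nodes is therefore at most $1 + (2\mu(U)-2)(b+1)^d$, which is within the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:stw}]
Correctness was shown above.
Pre-branching tries at most $(2^{|W|}4^k+1)^{|W|} = 2^{\OO(k^2)}$ sequences.
By Lemma~\ref{lem:time}, each of them leads to at most $2n(b+1)^{2|W|} = 2^{\OO(k^2)} n$ calls of $\Solve$, and a call takes time $2^{\OO(k)} n$ apart from its recursive calls.
The total is $2^{\OO(k^2)} n^2$.
Regions shrink along every branch, so the depth of the search is $\OO(n)$.
As the members of each $\LL(U,P)$ are generated one at a time, a depth-first implementation uses polynomial space.
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

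\section{Conclusion}
\label{sec:conclusion}
Our algorithm runs in time $2^{\OO(k^2)} n^3 + k^{\OO(1)} n^4$, which is also the bound obtained in~\cite{KL23}.
The second term is easy to lower.
In the proof of Theorem~\ref{the:redu}, each use of Lemma~\ref{lem:absorb} at a node $t$ adds to $Y$ a vertex that occurs only strictly below $t$.
So the number of uses is at most $n$ times the depth of the approximate decomposition.
Bodlaender and Hagerup~\cite{BH98} show how to turn a decomposition of width $w$, in time $w^{\OO(1)} n$, into one of width at most $3w+2$ with $\OO(n)$ nodes and depth $\OO(\log n)$.
Since Section~\ref{sec:algo} needs only $|W| = \OO(k)$, starting from this decomposition gives the running time $2^{\OO(k^2)} n^3 + k^{\OO(1)} n^3 \log n$.

We do not know whether treewidth can be computed in time $2^{o(k^2)} n^{\OO(1)}$.
In our algorithm the quadratic exponent has a single cause: $\OO(k)$ leaves are guessed one after another, each from $2^{\OO(k)}$ candidates.
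Can these guesses be made jointly at a lower cost?

\end{document}
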